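# Sharp decay criteria for the non-cutoff Boltzmann equation at every algebraic rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions near a Maxwellian in $\mathbb R^n_x$, $n\ge3$, for hard and soft potentials. For every $\rho>0$ we give a necessary and sufficient condition for $L^2$ decay at the rate $t^{-\rho/2}$, and one for the matching lower bound. The decay extends to all spatial derivatives, including the highest, and the microscopic part gains a factor $t^{-1/2}$. A negative Besov hypothesis on the data suffices exactly up to $\rho=n/2+1$. Beyond this threshold, the small localized data with rate $\rho$ form a Lipschitz manifold of explicit finite codimension. Every algebraic rate occurs.

## 1. Introduction

### 1.1 Setting

We use the setting of Sohinger and Strain [SS]. Let $n\ge3$, $\mu=(2\pi)^{-n/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu f$. The Boltzmann equation reads
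$$\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,$$
where
$$\Gamma(g,h)=\iint \mathcal B\sqrt{\mu_*}\,(g_*'h'-g_*h)\,dv_*d\sigma,\qquad Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).$$
The kernel is $\mathcal B=|v-v_*|^\gamma b_0(\cos\theta)$. It is supported in $0<\theta\le\pi/2$, and
$$\sin^{n-2}\theta\; b_0(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad\gamma>-n,\qquad\gamma+2s>-n/2.$$
Put $w=\langle v\rangle$ and $\kappa=\max\{0,-(\gamma+2s)/2\}$. The potential is *hard* if $\kappa=0$ and *soft* otherwise.

The components $\chi_0,\dots,\chi_{n+1}$ of
$$\chi=\big(1,\ v_1,\dots,v_n,\ (|v|^2-n)/\sqrt{2n}\big)^T\sqrt\mu$$
form an orthonormal basis of $\ker L$. Let $P$ be the orthogonal projection onto $\ker L$, and write $g^\perp=P^\perp g=g-Pg$. The symbol $|\cdot|$ denotes the Euclidean or the $L^2_v$ norm, and $\|\cdot\|$ the $L^2_{x,v}$ norm. The pairing $\langle g,h\rangle=\int gh\,dv$ is bilinear, and $\hat f=\int e^{-ix\cdot\xi}f\,dx$.

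Fix an integer $K\ge2\lfloor n/2+1\rfloor$ and a weight $\ell\ge0$, and set
$$\delta(f_0)^2=\sum_{|\alpha|+|\beta|\le K}\|w^{\ell-\vartheta|\beta|}\partial_x^\alpha\partial_v^\beta f_0\|^2,$$
with $\vartheta=1$ for hard and $\vartheta=2\kappa$ for soft potentials. For small $\delta(f_0)$ there is a unique global solution. We say that it has **rate $\rho$** if
$$S_\rho(f):=\sup_{t\ge0}(1+t)^{\rho/2}\|f(t)\|<\infty .$$
It has **exact rate $\rho$** if also $\liminf_{t\to\infty}t^{\rho/2}\|f(t)\|>0$.

### 1.2 Previous results

Following Strain [St] and Guo–Wang [GW], Sohinger and Strain [SS] proved
$$\|\nabla_x^kf\|\lesssim(1+t)^{-(k+\rho)/2}\qquad(k\le K-1,\ \ 0<\rho\le n/2)$$
for $f_0\in\dot B^{-\rho}_{2,\infty}L^2_v$. For hard potentials they also obtained rate $\rho\le n/2+1$, with no additional decay for derivatives, under the assumption
$$Pf_0\in\dot B^{-\rho}_{2,\infty}L^2_v,\qquad f_0^\perp\in\dot B^{1-\rho}_{2,\infty}L^2_v.\tag{1}$$

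Later results in three dimensions with angular cutoff include the following.

- Zhong [Zh] and Yang–Yu [YY] proved optimality of the rate $t^{-3/4}$ by spectral methods.
- Liu, Shou and Xu [LSX] treated hard potentials at critical regularity, for $\rho\le3/2$. They obtained decay up to the top regularity index and faster microscopic decay.
- Lei, Wei, Yang and Zhao [LWYZ] proved $\|f^\perp\|\lesssim t^{-5/4}$ for soft potentials and $L^1_x$ data. The corresponding non-cutoff estimate in [St] loses a factor $t^\varepsilon$.

For the Navier–Stokes equations there are decay characterizations [W, Br, BSXZ], a nonlinear criterion at the exponent $n/2+1$ [MS], and invariant manifolds of faster decaying solutions [GaW]. These are the models for our statements. I know of no such characterization for the nonlinear Boltzmann equation, and of no decay theory for it beyond $\rho=n/2+1$.

### 1.3 New results

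Fix $\rho>0$ and an integer $J\ge\rho+2$, and write $\zeta=i\xi$. Starting from $\Phi_0=\chi$, define matrices $A_j$ and vector-valued functions $\Phi_j$ by the Chapman–Enskog recursion
$$A_j\chi=P(v\cdot\zeta\,\Phi_{j-1}),\qquad L\Phi_j=-P^\perp(v\cdot\zeta\,\Phi_{j-1})+\sum_{l=1}^{j-1}A_l\Phi_{j-l},\qquad P\Phi_j=0.\tag{2}$$
They exist by Lemma 2.1, and they are homogeneous polynomials of degree $j$ in $\zeta$ with real coefficients. Put
$$\Phi=\sum_{j=0}^J\Phi_j,\qquad A=\sum_{j=1}^JA_j,\qquad U[h]=\langle\hat h,\Phi\rangle\in\mathbb C^{n+2}.$$
Thus $U[f_0]$ is the fluid part of the datum, corrected for the initial layer as in Grad [Gr]. Define $\Psi_\alpha$ and $M_\alpha$ by
$$e^{-x\cdot\zeta}e^{tA}(\Phi-\chi)=\sum_{\alpha}\Psi_\alpha(t,x,v)\zeta^\alpha,\qquad M_\alpha[g]=\int_0^\infty\!\!\int\langle g,\Psi_\alpha\rangle\,dx\,dt .$$
Each $\Psi_\alpha$ is a polynomial in $(t,x)$, and $\Psi_0=0$. For a solution $f$ write $M_\alpha=M_\alpha[\Gamma(f,f)]$ and
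$$Z_\rho=U[f_0]+\sum_{1\le|\alpha|\le\rho-n/2}M_\alpha\zeta^\alpha .\tag{3}$$
Finally, let $\|Z\|_{(r)}=\|Z\|_{L^2(|\xi|\le r)}$ and $[Z]_\rho=\sup_{0<r\le1}r^{-\rho}\|Z\|_{(r)}$.

Our hypothesis is
$$\ell\ge4\kappa(K+\rho+1)+(\rho+2)^2,\qquad\delta(f_0)\le\delta_0,\qquad\langle x\rangle^{\rho/2}f_0\in L^2\ \text{ if }\rho>\tfrac n2+1.\tag{H}$$
Here $\delta_0>0$ is small and depends only on $n,\mathcal B,K,\ell$. Neither $[U[f_0]]_\rho$ nor the spatial moment has to be small.

**Theorem 1 (decay criterion).** *Let $\rho>0$ and assume* (H).

*(i) The solution has rate $\rho$ if and only if the integrals in (3) converge absolutely and $[Z_\rho]_\rho<\infty$. The equivalence remains true if the terms with $|\alpha|=\rho-n/2$ are omitted. In particular, for $\rho\le n/2+1$ the criterion is $[U[f_0]]_\rho<\infty$.*

*(ii) If $f$ has rate $\rho$, then for all $0\le k\le K$,*
$$\|\nabla_x^kf(t)\|\lesssim(1+t)^{-(k+\rho)/2},\qquad\|\nabla_x^kf^\perp(t)\|\lesssim(1+t)^{-(k+\rho+1)/2}.$$

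*(iii) A solution with rate $\rho$ has exact rate $\rho$ if and only if $\liminf_{r\to0}r^{-\rho}\|Z_\rho\|_{(r)}>0$. In that case $\|\nabla_x^kf(t)\|\approx t^{-(k+\rho)/2}$ for large $t$ and all $0\le k\le K$.*

*For $\rho\le n/2+1$, part (i) and the first estimate in (ii) need only the weight $\ell\ge\kappa(K+\rho)$.*

On $|\xi|\le1$ we have $|U[f_0]|\lesssim|P\hat f_0|+|\xi||\hat f_0^\perp|$. So each of the Besov hypotheses of [SS] implies $[U[f_0]]_\rho<\infty$. For $\rho\le n/2$, the weight used in [SS] is at least $\kappa(K+\rho)$. Theorem 1 therefore gives their derivative estimate, including the missing case $k=K$, under their own hypotheses. It also extends that estimate to $\rho\le n/2+1$ for both hard and soft potentials.

**Theorem 2 (the threshold is sharp).** *Let $\ell$ be as in* (H) *for $\rho=n/2+1$. There are arbitrarily small Schwartz data with $F_0\ge0$ and $\hat f_0$ supported in an annulus whose solutions have exact rate $n/2+1$. Hence (1) does not imply rate $\rho$ for any $\rho>n/2+1$.*

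For $\rho>n/2+1$, put $m=\lceil\rho-n/2\rceil$, and let $\mathcal X_\rho$ be the space of data with
$$\|f_0\|_*:=\delta(f_0)+\|\langle x\rangle^{\rho/2}f_0\|+[U[f_0]]_\rho<\infty .$$

**Theorem 3 (beyond the threshold).** *Let $\rho>n/2+1$, let $\ell$ be as in* (H)*, and let $\Omega\subset\mathbb R^n_x\times\mathbb R^n_v$ be open and nonempty. There are $\eta_0>0$ and a normed space $V\subset C_c^\infty(\Omega)$, with*
$$\dim V=(n+2)\binom{n+m-1}{n},$$
*such that the following holds. If $\|f_0\|_*\le\eta_0$, there is exactly one $e=e(f_0)\in V$ with $|e|_V\le\eta_0$ for which the solution with datum $f_0+e$ has rate $\rho$. Moreover $e(0)=0$, and*
$$|e(f_0)-e(\tilde f_0)|_V\lesssim(\|f_0\|_*+\|\tilde f_0\|_*)\,\|f_0-\tilde f_0\|_* .$$

The construction gives $\mathcal X_\rho\cap V=\{0\}$, and $\mathcal X_\rho\oplus V$ contains all Schwartz data. Near $0$ in this space, the data with rate $\rho$ thus form a Lipschitz graph of codimension $\dim V$, tangent to $\mathcal X_\rho$.

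**Corollary 4.** *(a) Every $\rho>0$ is the exact rate of some solution with $F_0\ge0$.*

*(b) Assume* (H) *for $\rho=n/2+m$, with $m\ge1$ an integer, and assume $\langle x\rangle^jf_0\in L^2$ for all $j$. Then either $f$ has rate $n/2+m$, or it has exact rate $n/2+j$ for an integer $0\le j<m$.*

The weights in (H) are not claimed to be optimal. The proofs use no spectral theory. They combine Schonbek's Fourier splitting [Sc], the time–velocity splitting of [St, SS], and Kawashima's compensating functions [Ka] with the test functions (2) and a space–time moment estimate.

## 2. Preliminaries

Let $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. The Gressman–Strain norm is
$$|g|_N^2=|w^{\gamma/2+s}g|^2+\iint_{d\le1}(ww')^{\frac{\gamma+2s+1}2}\frac{|g'-g|^2}{d^{\,n+2s}}\,dv\,dv'.$$
Let $N'$ be the dual space, $|g|_{N_j}=|w^jg|_N$, and $\|g\|_{N_j}=\|g\|_{L^2_xN_j}$.

Surface measure on the paraboloid $\{(v,|v|^2/2)\}$ is $w\,dv$. Hence
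$$\int_{d\le1}d^{\,2-n-2s}dv'+\operatorname{meas}\{v':d\le C\}\lesssim_C w(v)^{-1}.$$
It follows that dilations, and multiplication by bounded $d$-Lipschitz functions, are bounded on $N$. It also follows that $|\cdot|_{N_j}$ is equivalent to the weighted norm of [SS]. Schwartz functions are dense in $N_j$, by truncation and mollification. We have $|w^{-\kappa}g|\lesssim|g|_N$ and $|Pg|_{N_j}\lesssim\min\{|g|,|g|_N\}$.

We use three published results.

**(I1)** [GS, §2 and Theorem 8.1]. The operator $L$ is symmetric. For real $g$ and $j\ge0$,
$$\langle Lg,g\rangle\approx|g^\perp|_N^2,\qquad\langle Lg,w^{2j}g\rangle\ge\lambda_j|g|_{N_j}^2-C_j|\mathbf 1_{|v|\le C_j}g|^2 .$$

**(I2)** [GS, (6.6)], as used in [SS, §2.1]. We have $|\Gamma(g,h)|_{N'}\lesssim|g|\,|h|_N$. Also $P\Gamma(g,g)=0$.

**(I3)** [SS, Theorem 1.4], from [GS, St]. If $\delta=\delta(f_0)$ is small, there is a unique global solution, and
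$$\sup_t\sum_{|\alpha|\le K}\|w^\ell\partial_x^\alpha f\|^2+\int_0^\infty\Big(\|f^\perp\|_{N_\ell}^2+\sum_{1\le|\alpha|\le K}\|\partial_x^\alpha f\|_{N_\ell}^2\Big)dt\lesssim\delta^2.$$

The energy identities below are justified by mollifying in $x$ and inserting a cutoff in $v$. Both operations commute with transport.

Call $g$ *rapidly decaying* if $w^jg\in L^2_v$ for all $j$.

**Lemma 2.1.** *If $g$ is rapidly decaying and $Pg=0$, there is a unique $h\in N$ with $Lh=g$ and $Ph=0$. It belongs to every $N_j$.*

*Proof.* Existence and uniqueness follow from (I1) and the Lax–Milgram theorem. Fix $j$ and put $L_1=L+C\mathbf 1_{|v|\le C}$ with $C$ large. The form $\langle L_1u,w^{2j}\varphi\rangle$ is continuous in $u\in N_j$ for each Schwartz $\varphi$, and it is $N_j$-coercive on Schwartz functions. Lions' version of the Lax–Milgram theorem gives $u\in N_j$ with $L_1u=g+C\mathbf 1_{|v|\le C}h=L_1h$. Since $L_1$ is coercive on $N$, we get $u=h$. ∎

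The next estimate is needed only for differences of solutions.

**Lemma 2.2.** *For even integers $j\ge0$, $\ |w^j\Gamma(g,h)|_{N'}\lesssim|w^jg|\,|h|_{N_j}$.*

*Proof.* Let $\Gamma_M$ denote $\Gamma$ with $\sqrt{\mu_*}$ replaced by $M(v_*)$. By dilation, the estimate in (I2) holds for $M=e^{-\theta|v|^2}$, uniformly for real $\theta$ near $1/4$.

For real $\tau$, the function $q=e^{i\tau|v|^2}$ is bounded and $d$-Lipschitz. Conservation of energy gives $\Gamma_{M\bar q}(qg,qh)=q\,\Gamma_M(g,h)$. So the estimate holds uniformly for complex $\theta$ near $1/4$. On Schwartz functions the trilinear form is holomorphic in $\theta$, and Cauchy's formula gives the estimate for $M=|v|^{2l}\sqrt\mu$, $l\in\mathbb N$.

Conservation of energy also gives
$$w^2\Gamma_M(g,h)=\Gamma_M(g,w^2h)+\Gamma_M(|v|^2g,h)-\Gamma_{|v|^2M}(g,h).$$
Apply this identity $j/2$ times. ∎

Now consider the linear equation
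$$\partial_th+v\cdot\nabla_xh+Lh=g,\qquad Pg=0,\tag{4}$$
and put $z=\langle\hat h,\chi\rangle$.

**Lemma 2.3.** *There is a quadratic form $\mathcal E_\xi(\hat h)\approx|\hat h|^2$, uniformly in $\xi$, such that*
$$\partial_t\mathcal E_\xi+\lambda\mathcal D_\xi\lesssim|\hat g|_{N'}^2,\qquad\mathcal D_\xi:=|\hat h^\perp|_N^2+\min\{1,|\xi|^2\}|z|^2 .$$

*Proof.* Let $\omega=\xi/|\xi|$, $\pi=P^\perp(v\cdot\omega\,\chi)$ and $y=\langle\hat h^\perp,\pi\rangle$. Write $z=(z_0,z')$, with $z'=(z_b,z_{n+1})$ and $z_b\in\mathbb C^n$. We have $\pi_0=0$, while $\pi_1,\dots,\pi_{n+1}$ are linearly independent. So the Gram matrix $D_0$ of $\pi$ satisfies $\bar z\cdot D_0z\ge c|z'|^2$, uniformly in $\omega$. From (4),
$$\dot z=-i|\xi|(Wz+y),\qquad\dot y=-i|\xi|D_0z+O\big(\langle\xi\rangle|\hat h^\perp|_N+|\hat g|_{N'}\big).$$
Here $W_{jl}=\langle v\cdot\omega\,\chi_j,\chi_l\rangle$. In particular $(Wz)_0=\omega\cdot z_b$ and $(Wz)_b=\omega(z_0+\sqrt{2/n}\,z_{n+1})$. Therefore
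$$\partial_t\operatorname{Re}(iz\cdot\bar y)\le-c|\xi||z'|^2+C|z|\big(\langle\xi\rangle|\hat h^\perp|_N+|\hat g|_{N'}\big)+C|\xi||y|^2,$$
$$\partial_t\operatorname{Re}(iz_0\,\omega\cdot\bar z_b)\le-\tfrac12|\xi||z_0|^2+C|\xi|(|z'|^2+|y|^2).\tag{5}$$
Put $\mathcal I=|\xi|\langle\xi\rangle^{-2}\operatorname{Re}(iz\cdot\bar y+c_1iz_0\,\omega\cdot\bar z_b)$ with $c_1$ small. Then $|\mathcal I|\lesssim|\hat h|^2$, and
$$\partial_t\mathcal I+c|\xi|^2\langle\xi\rangle^{-2}|z|^2\lesssim|\hat h^\perp|_N^2+|\hat g|_{N'}^2 .$$
By (I1) and $Pg=0$, we also have $\partial_t|\hat h|^2+\lambda|\hat h^\perp|_N^2\lesssim|\hat g|_{N'}^2$. Take $\mathcal E_\xi=|\hat h|^2+c_2\mathcal I$ with $c_2$ small. ∎

By (2), $(L+v\cdot\zeta)\Phi=A\Phi-R$, where $R$ is a polynomial in $\zeta$ with rapidly decaying coefficients and no terms of degree $\le J$. Hence, for a solution of (4), $U=U[h]$ satisfies
$$\partial_tU+AU=\langle\hat g,\Phi-\chi\rangle+\langle\hat h,R\rangle .\tag{6}$$
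For $|\xi|\le1$ we have
$$|U-z|\lesssim|\xi|\min\{|\hat h^\perp|,|\hat h^\perp|_N\}.\tag{7}$$

## 3. Energy and moment estimates

We always have $\ell\ge\kappa$. For a solution $f$, put
$$a(t)=\Big(\int|\hat f(t,\xi)|_{N_\ell}\,d\xi\Big)^2 .$$
Since $n\ge3$ and $K>n/2$, the function $|\xi|^{-1}\langle\xi\rangle^{1-K}$ is in $L^2$. So (I3) gives
$$\int_0^\infty a\,dt\lesssim\delta^2,\qquad\int(|\hat f|+|\hat f|_N)\,d\xi\lesssim a^{1/2},\qquad\int|w^\ell\hat f|\,d\xi\lesssim\delta .\tag{8}$$

For real $k\in[0,K+2]$, let $\Lambda_k(\xi)=|\xi|^k$ for $|\xi|\le1$ and $\Lambda_k(\xi)=|\xi|^K$ for $|\xi|\ge1$. With $h=f$, put
$$X_k=\int\Lambda_k^2\,\mathcal E_\xi\,d\xi,\qquad D_k=\int\Lambda_k^2\,\mathcal D_\xi\,d\xi .$$
The function $\Lambda_k$ is radially nondecreasing and doubling, so $\Lambda_k(\xi+\xi')\lesssim\Lambda_k(\xi)+\Lambda_k(\xi')$. By (I2) and Young's convolution inequality, $g=\Gamma(f,f)$ satisfies
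$$\int\Lambda_k^2|\hat g|_{N'}^2\,d\xi\lesssim X_k\Big(\int|\hat f|_N\,d\xi\Big)^2+(X_k+D_k)\Big(\int|\hat f|\,d\xi\Big)^2.\tag{9}$$
By (8), this is $\lesssim aX_k+\delta^2D_k$. For small $\delta$, Lemma 2.3 gives
$$X_k'+\lambda D_k\le Ca\,X_k .\tag{10}$$

**Differences.** When we consider differences, $\ell$ is as in (H). Let $h=f^1-f^2$, where $f^1,f^2$ are small solutions; $f^2=0$ is allowed. Let $a$ and $\delta$ denote the sums of the corresponding quantities. Then (4) holds with $g=\Gamma(f^1,h)+\Gamma(h,f^2)$. Pointwise in $(t,x)$,
$$|g|_{N'}\lesssim|f^1||h|_N+|h||f^2|_N\lesssim a^{1/2}|h|+\delta|h^\perp|_N .\tag{11}$$
Thus (10) holds for $h$ with the multiplier $1$ in place of $\Lambda_k$, and
$$\sup_t\|h\|^2+\int_0^\infty\|h^\perp\|_N^2\,dt\lesssim\|h_0\|^2 .\tag{12}$$

Let $\ell'$ be the largest even integer $\le\ell$, so that $\ell'\ge\kappa(\rho+1)+(\rho+1)^2$. By (I1), Lemma 2.2 and (8),
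$$\tfrac d{dt}\|w^{\ell'}h\|^2+\lambda\|h\|_{N_{\ell'}}^2\le C\|h\|^2+C\delta\|h\|_{N_{\ell'}}^2+Ca\|w^{\ell'}h\|^2 .$$
Consequently
$$\|w^{\ell'}h(t)\|^2\lesssim(1+t)\,\delta(h_0)^2 .\tag{13}$$

From now on,
$$r=r(t)=(1+\varepsilon t)^{-1/2},\qquad0<\varepsilon\le\varepsilon_0,$$
where $\varepsilon_0\le1$ is fixed in the next proof. Constants may depend on $\varepsilon$, but $\delta_0$ does not. We take $\varepsilon=\varepsilon_0$ except in the proof of Theorem 1(iii).

**Lemma 3.1 (low frequencies control the decay).** *Let $0\le\beta\le\rho$ and $T\le\infty$. Suppose that $\|U[h(t)]\|_{(r)}\le Yr^\beta$ on $[0,T)$.*

*(a) If $h=f$ is a solution, $0\le k\le K+2$ and $\ell\ge\kappa(k+\beta)$, then on $[0,T)$*
$$X_k(t)+\int_t^TD_k\,d\tau\lesssim(\delta+Y)^2(1+t)^{-k-\beta}.$$

*(b) If $h$ is a difference of solutions, then $\|h(t)\|\lesssim(\delta(h_0)+Y)(1+t)^{-\beta/2}$ on $[0,T)$.*

*Proof.* Splitting velocities at $w^\kappa=1/r$ gives, for any $r\in(0,1]$,
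$$|u|^2\lesssim r^{-2}|u|_N^2+r^{2\ell/\kappa}|w^\ell u|^2 .\tag{14}$$
The last term is absent if $\kappa=0$. Apply (14) to $\hat f^\perp$. Bound $z$ by the dissipation on $|\xi|\ge r$, and by (7) on $|\xi|\le r$. This gives
$$X_k\lesssim r^{-2}D_k+r^{2k}\|U\|_{(r)}^2+r^{2\ell/\kappa}\delta^2 .$$
By (10), with $c$ independent of $\varepsilon$,
$$X_k'+cr^2X_k\le CaX_k+C(\delta+Y)^2r^{2+2k+2\beta}.$$
Choose $\varepsilon_0$ so that $c/\varepsilon_0\ge K+\rho+3$. The integrating factor $(1+\varepsilon t)^{c/\varepsilon}e^{-C\int_0^ta}$ gives the bound on $X_k$. Integrating (10) then gives the bound on $D_k$.

Part (b) is the same argument with multiplier $1$ and weight $\ell'$. The growth in (13) is harmless because $(1+t)r^{2\ell'/\kappa}\lesssim r^{2\rho}$. ∎

Put $\varpi=t+\langle x\rangle$. Let $\nu(h_0)=\delta(h_0)+\|\langle x\rangle^{\rho/2}h_0\|$ if $\rho>n/2+1$, and $\nu(h_0)=\delta(h_0)$ otherwise.

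**Lemma 3.2 (space–time moments).** *Let $\rho>n/2+1$ and $2\le\beta\le\rho$. Let $h$ be a difference of solutions with $\|h(t)\|\le S(1+t)^{-\beta/2}$ on $[0,T)$. Then*
$$\int_0^T\!\!\int\varpi^{\beta-2}\big(|h|^2+|h|_N^2\big)\,dx\,dt\lesssim(S+\nu(h_0))^2 .$$

*Proof.* Let $q=\beta-\frac12$ and $y=\int\varpi^q|h|^2dx$. To justify the computation, first replace $\varpi$ by $\min\{\varpi,R\}$, and let $R\to\infty$ after applying Gronwall's lemma. By (I1) and (11),
$$y'+\lambda\int\varpi^q|h^\perp|_N^2\,dx\le Ca\,y+C\iint\varpi^{q-1}w\,h^2\,dx\,dv .$$
For $\eta>0$, distinguishing whether $w\le(1+t)^{-1-\eta}\varpi$ gives
$$\varpi^{q-1}w\le(1+t)^{-1-\eta}\varpi^q+(1+t)^{(1+\eta)(q-1)}w^q .$$
Interpolating with (13), with $\theta=q/(2\ell')$, we get
$$\|w^{q/2}h\|^2\lesssim(S+\delta(h_0))^2(1+t)^{-\beta+\theta(\beta+1)}.$$
Since $\ell'\ge(\rho+1)^2$, we have $\theta(\beta+1)<\frac12$. So for small $\eta$,
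$$(1+\eta)(q-1)-\beta+\theta(\beta+1)<-1 .$$
Gronwall's lemma now yields
$$\sup_{t<T}y+\int_0^T\!\!\int\varpi^q|h^\perp|_N^2\,dx\,dt\lesssim(S+\nu(h_0))^2 .$$
Finally, use $\varpi^{\beta-2}\le(1+t)^{-3/2}\varpi^q$ and $|h|_N\lesssim|h|+|h^\perp|_N$. ∎

## 4. Proof of Theorem 1

The matrix $A_1=i|\xi|W$ is skew-Hermitian, and $A-A_1=O(|\xi|^2)$ for $|\xi|\le1$. Therefore
$$|e^{\pm\tau A}|\lesssim1\qquad(0\le\tau\le t,\ |\xi|\le r(t)).\tag{15}$$
Set $G[g](t,\xi)=\int_0^te^{\tau A}\langle\hat g,\Phi-\chi\rangle\,d\tau$. For a solution or a difference of solutions, (6) and (15) give
$$\big\|e^{tA}U[h(t)]-U[h_0]-G[g](t)\big\|_{(r)}\lesssim t\,r^{J+1}\delta(h_0)\lesssim r^{\rho+1}\delta(h_0).\tag{16}$$

**Lemma 4.1.** *Let $\sigma\ge0$, and suppose $I_\sigma[g]:=\int_0^\infty\!\int\varpi^\sigma|g|_{N'}\,dx\,dt<\infty$. Then $M_\alpha[g]$ converges absolutely for $|\alpha|\le\sigma+1$, with $|M_\alpha[g]|\lesssim I_\sigma[g]$, and*
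$$\sup_{|\xi|\le r}\Big|G[g](t,\xi)-\sum_{|\alpha|\le\sigma+1}M_\alpha[g]\zeta^\alpha\Big|\lesssim I_\sigma[g]\,r^{\sigma+1}.$$
*The left side is also $o(r^{\sigma+1})$ as $t\to\infty$.*

*Proof.* Let $\Psi=e^{-x\cdot\zeta}e^{\tau A}(\Phi-\chi)$ and $\varpi=\tau+\langle x\rangle$. Then $G[g]=\int_0^t\!\int\langle g,\Psi\rangle\,dx\,d\tau$. Iterating the formula
$$\partial_\xi e^{\tau A}=\int_0^\tau e^{(\tau-\tau')A}(\partial_\xi A)e^{\tau'A}\,d\tau'$$
gives $|\partial_\xi^\alpha e^{\tau A}|\lesssim(1+\tau)^{|\alpha|}$ in the range of (15). Since $\Phi-\chi$ vanishes at $\xi=0$, in that range
$$|\Psi|_N\lesssim|\xi|,\qquad|\partial_\xi^\alpha\Psi|_N\lesssim\varpi^{|\alpha|-1}+|\xi|\varpi^{|\alpha|}.$$
In particular $|\Psi_\alpha|_N\lesssim\varpi^{|\alpha|-1}$ for all $\tau\ge0$. This proves the claims about $M_\alpha[g]$.

Let $j=\lfloor\sigma\rfloor+1$, $\tau\le t$ and $|\xi|\le r$. If $\varpi r\le1$, Taylor's formula bounds $\Psi-\sum_{|\alpha|\le j}\Psi_\alpha\zeta^\alpha$ in $N$ by $Cr(\varpi r)^j$. If $\varpi r\ge1$, each term separately is at most $Cr(\varpi r)^{j-1}$. In both cases,
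$$\Big|\Psi-\sum_{|\alpha|\le j}\Psi_\alpha\zeta^\alpha\Big|_N\lesssim r^{\sigma+1}\varpi^\sigma\min\{1,(\varpi r)^{j-\sigma}\}.$$
For $\tau\ge t$ we have $\varpi r\ge1$, so $\sum_{|\alpha|\le j}|\Psi_\alpha\zeta^\alpha|_N$ obeys the same bound. Integrating against $|g|_{N'}$ proves the estimate. Since $j>\sigma$, dominated convergence gives the last claim. ∎

**Proposition 4.2.** *Let $0<\beta\le\rho$ and $\beta_-=\max\{\beta-\frac14,0\}$. Suppose that $f$ has rate $\beta_-$, and put $\Xi=S_{\beta_-}(f)+\nu(f_0)$. Then for $|\alpha|\le\beta-n/2$ the integral $M_\alpha$ converges absolutely and $|M_\alpha|\lesssim\Xi^2$. Moreover,*
$$\|e^{tA}U[f(t)]-Z_\beta\|_{(r)}\lesssim(\delta+\Xi^2)\,r^\beta,$$
*and the left side is $o(r^\beta)$ as $t\to\infty$.*

*Proof.* By (16), it suffices to treat $G[g]$ for $g=\Gamma(f,f)$. By (I2) and (I3),
$$\int_0^t\!\!\int|g|_{N'}\,dx\,d\tau\lesssim\delta^2+\int_0^t\|f\|^2\,d\tau .\tag{17}$$

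*Case $\beta<n/2+1$.* Here $Z_\beta=U[f_0]$, and $\|G[g]\|_{(r)}$ is at most $Cr^{n/2+1}$ times the right side of (17). If $\beta_-\ge1$, this is $O(\Xi^2r^{n/2+1}\log(2+t))$. If $\beta_-<1$, it is $O(\Xi^2r^{n/2-1+2\beta_-})$, and $n/2-1+2\beta_-\ge\frac12+\beta_->\beta$. Both bounds suffice.

*Case $\beta\ge n/2+1$.* Put $\sigma=\beta-n/2-1$. If $\sigma=0$, then $\beta_->1$, and (17) gives $I_0[g]\lesssim\Xi^2$. If $\sigma>0$, then $\beta_->2$, and $\sigma\le\beta_--2$ because $n\ge3$. So (I2) and Lemma 3.2 give $I_\sigma[g]\lesssim\Xi^2$. Now apply Lemma 4.1. Passing from the supremum to $\|\cdot\|_{(r)}$ contributes a factor $r^{n/2}$, and $\sigma+1+n/2=\beta$. ∎

**Proof of (i).** Suppose $f$ has rate $\rho$. Proposition 4.2 and (15) give $\|Z_\rho\|_{(r)}\lesssim\|f(t)\|+r^\rho\lesssim r^\rho$. Since $r(t)$ takes every value in $(0,1]$, we get $[Z_\rho]_\rho<\infty$. A monomial of degree $\rho-n/2$ has finite $[\cdot]_\rho$, so these terms may be omitted.

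Conversely, assume the criterion, with or without those terms. The solution has rate $0$ by (I3). Suppose it has rate $\beta_-$ for some $\beta\le\rho$. By Proposition 4.2, $Z_\beta$ is defined. It differs from the function in the criterion by monomials of degree at least $\beta-n/2$, so $[Z_\beta]_\beta<\infty$. Proposition 4.2, (15) and Lemma 3.1(a) give
$$S_\beta(f)\lesssim\delta+[Z_\beta]_\beta+\big(S_{\beta_-}(f)+\nu(f_0)\big)^2 .\tag{18}$$
After finitely many steps we reach $\beta=\rho$.

**Proof of (ii).** We have $\|U[f(t)]\|_{(r)}\lesssim\|f(t)\|\lesssim r^\rho$. So Lemma 3.1(a) gives
$$X_k(t)+\int_t^\infty D_k\,d\tau\lesssim(1+t)^{-k-\rho}\tag{19}$$
whenever $k\le K+2$ and $\ell\ge\kappa(k+\rho)$. For $k\le K$ we have $|\xi|^k\le\Lambda_k$, and the first estimate follows. For $\rho\le n/2+1$, the proof so far has used only $\ell\ge\kappa(K+\rho)$.

For the microscopic estimate we subtract the first Chapman–Enskog term. On $|\xi|\le1$, put $u=\hat f^\perp-z\cdot\Phi_1$. By (2),
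$$\partial_tu+P^\perp(v\cdot\zeta\,u)+Lu=\hat g-\dot z\cdot\Phi_1-P^\perp(v\cdot\zeta\,z\cdot\Phi_1).$$
The last two terms are $O(|\xi|^2|\hat f|)$ in $N'$. Let $Y=\int_{|\xi|\le1}|\xi|^{2k}|u|^2d\xi$. Since $1/\Lambda_{5/4}\in L^2$, the Cauchy–Schwarz inequality and (9) give
$$Y'+\lambda\int_{|\xi|\le1}|\xi|^{2k}|u|_N^2\,d\xi\lesssim X_{k+2}+X_kX_{5/4}+Q,\qquad Q:=X_kD_{5/4}+X_{5/4}D_k .$$
Use (19), and (14) with $(1+t)^{-1/8}$ in place of $r$. Since $\ell\ge4\kappa(K+\rho+1)$, we obtain
$$Y'+c(1+t)^{-1/4}Y\lesssim(1+t)^{-1/4}(1+t)^{-k-\rho-1}+Q .$$
By (19), $\int_{t/2}^tQ\lesssim(1+t)^{-k-\rho-1}$. The function $Y$ is bounded, so integrating from $t/2$ to $t$ gives $Y\lesssim(1+t)^{-k-\rho-1}$. Finally, $\|\nabla_x^kf^\perp\|^2\lesssim Y+X_{k+1}$ for $k\le K$.

**Proof of (iii).** Suppose $\|Z_\rho\|_{(r)}\ge cr^\rho$ for small $r$. Since $[Z_\rho]_\rho<\infty$, there is $\theta>0$ such that the $L^2$ norm of $Z_\rho$ on $\theta r\le|\xi|\le r$ is at least $cr^\rho/2$. By the $o(r^\rho)$ statement in Proposition 4.2 and by (15), the norm of $U[f(t)]$ on this annulus is $\gtrsim r^\rho$ for large $t$. Hence $\|\nabla_x^kf\|\gtrsim r^{k+\rho}$.

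Conversely, suppose $f$ has exact rate $\rho$. By (7) and (ii), with constants independent of $\varepsilon$,
$$\|f\|^2\lesssim\|U\|_{(r)}^2+\|f^\perp\|^2+r^{-2}\|\nabla_xf\|^2\lesssim\|U\|_{(r)}^2+(1+\varepsilon t)(1+t)^{-\rho-1}.$$
Fix $\varepsilon$ small. Then $\|U\|_{(r)}\gtrsim r^\rho$ for large $t$. Proposition 4.2 and (15) give $\|Z_\rho\|_{(r)}\gtrsim r^\rho$. ∎

## 5. Proof of Theorem 2

The $\chi_j$ are linearly independent on every ball. So we can choose real $\tilde\chi_j\in C_c^\infty$, supported in any prescribed ball, with $\langle\tilde\chi_j,\chi_l\rangle=\delta_{jl}$.

**Step 1: the matrix $A_1+A_2$.** In Steps 1 and 2 we use (6) and (7) with $J=2$. Then $A=i|\xi|W+|\xi|^2D$, where $D_{jl}=\langle L^{-1}\pi_j,\pi_l\rangle$ and $\bar z\cdot Dz\ge c|z'|^2$.

A solution of $\dot z=-Az$ satisfies $\partial_t|z|^2\le-c|\xi|^2|z'|^2$. It also satisfies (5), with $y=-i|\xi|Dz$. Add a small multiple of $|\xi|$ times (5) to the first inequality. For some $r_0\in(0,1]$ this gives
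$$|e^{-tA}|\lesssim e^{-c|\xi|^2t}\qquad(|\xi|\le r_0).\tag{20}$$

If $u\cdot\xi=0$, then $A(0,u,0)^T=\nu_0|\xi|^2(0,u,0)^T$, where
$$\nu_0=\langle L^{-1}(v_1v_2\sqrt\mu),v_1v_2\sqrt\mu\rangle>0 .$$
Indeed, by orthogonal invariance we may take $\xi$ and $u$ along the first and second axes. The other components then vanish by parity in $v_2$.

**Step 2: a slow planar flow.** Let $\psi\ne0$ be a real Schwartz function with $\hat\psi$ supported in $\iota\le|\xi|\le2\iota$, where $2\iota\le r_0$. Put
$$u_0=(\partial_2\psi,-\partial_1\psi,0,\dots,0),\qquad f_0=\sum_{j=1}^nu_{0,j}(x)\tilde\chi_j(v),\qquad u=e^{\nu_0t\Delta}u_0 .$$
For small amplitude, $F_0\ge0$. We have $\delta\approx\|u_0\|_{L^2}$ uniformly in $\iota$, so $H:=\|u\|_{L^2_{t,x}}$ satisfies $\delta\lesssim\iota H$. By Theorem 1(i), $f$ has rate $n/2+1$. Hence $Y:=\|Pf\|_{L^2_{t,x,v}}$ is finite. We claim that
$$\|Pf-u\cdot v\sqrt\mu\|_{L^2_{t,x,v}}\lesssim\delta+\delta Y .\tag{21}$$

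Frequencies $|\xi|>r_0$ contribute $O(\delta)$, by (I3). For $|\xi|\le r_0$, Step 1 gives $e^{-tA}z(0)=(0,\hat u,0)^T$, and (6) gives
$$z-e^{-tA}z(0)=(z-U)+e^{-tA}(U-z)(0)+\int_0^te^{-(t-\tau)A}\big(\langle\hat f,R\rangle+\langle\hat g,\Phi-\chi\rangle\big)\,d\tau .$$
We estimate each term in $L^2_{t,\xi}$. The right side of (20) has $L^1_t$ norm $O(|\xi|^{-2})$ and $L^2_t$ norm $O(|\xi|^{-1})$.

- The first two terms are $O(\delta)$, by (7) and (I3).
- Since $R=O(|\xi|^3)$, the term containing $R$ is $\lesssim\|\nabla_xf\|_{L^2_{t,x,v}}\lesssim\delta$.
- The nonlinear term is $\lesssim\int_0^\infty\|g\|_{L^2_xN'}\,dt\lesssim\int_0^\infty a^{1/2}\|f\|\,dt\lesssim\delta(Y+\delta)$.

This proves (21). For small $\delta$ it follows that $Y\lesssim H$, and the right side of (21) is $O((\iota+\delta)H)$.

**Step 3: a nonzero moment.** For $\alpha=\mathbf e_j$ we have $\Psi_\alpha=-L^{-1}P^\perp(v_j\chi)$. The function $\phi=(v_1^2+v_2^2-2v_3^2)\sqrt\mu$ satisfies $P\phi=0$, so
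$$\Theta:=-(M_{\mathbf e_1})_1-(M_{\mathbf e_2})_2+2(M_{\mathbf e_3})_3=\int_0^\infty\!\!\int\langle\Gamma(f,f),L^{-1}\phi\rangle\,dx\,dt .$$
For $g\in\ker L$ one has the identity $\Gamma(g,g)=\frac12L(g^2/\sqrt\mu)$ of [BGL]. It follows by differentiating twice in $\epsilon$ the fact that the collision operator vanishes on the Maxwellians $\mu\exp(\epsilon g/\sqrt\mu)$. With $b=\langle f,v\sqrt\mu\rangle$, Gaussian integration then gives
$$\langle\Gamma(Pf,Pf),L^{-1}\phi\rangle=b_1^2+b_2^2-2b_3^2 .$$
By (I2) and (I3), the terms containing $f^\perp$ contribute $O(\delta Y+\delta^2)$ to $\Theta$. So (21) gives
$$\Theta=H^2\big(1+O(\iota+\delta)\big).$$
Fix $\iota$ small and then take the amplitude small. Then $\Theta\ne0$. Near $\xi=0$, the function $Z_{n/2+1}=\sum_jM_{\mathbf e_j}\zeta_j$ is therefore linear and nonzero. Theorem 1(iii) completes the proof. ∎

## 6. Proofs of Theorem 3 and Corollary 4

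Put $\sigma=\rho-n/2-1$, so that $0<\sigma<\rho-2$.

**The space $V$.** Choose $\varphi\in C_c^\infty(\mathbb R^n_x)$ with $\int\varphi=1$, and choose the $\tilde\chi_j$, so that every $\varphi\tilde\chi_j$ is supported in $\Omega$. Let
$$V=\operatorname{span}\{\partial^\alpha\varphi\,\tilde\chi_j:\ |\alpha|<m,\ 0\le j\le n+1\}.$$
Let $\mathcal P$ be the space of polynomials in $\zeta$ of degree $<m$ with coefficients in $\mathbb R^{n+2}$. We have $U[\partial^\alpha\varphi\,\tilde\chi_j]=\zeta^\alpha(\mathbf e_j+O(|\xi|))$, with real Taylor coefficients in $\zeta$. So taking the Taylor polynomial of $U[\cdot]$ is a triangular isomorphism $V\to\mathcal P$. Its inverse $E$ satisfies
$$U[Ep]=p(\zeta)+O(|p||\xi|^m)\qquad(|\xi|\le1).\tag{22}$$
Set $|Ep|_V=|p|$. A nonzero $p\in\mathcal P$ has $[p]_\rho=\infty$, because its lowest-order term has degree $<\rho-n/2$.

**A cancellation estimate.** Write $\Pi[g]=-\sum_{|\alpha|<m}M_\alpha[g]\zeta^\alpha$. Let $h$ be a difference of solutions, with source $g$ and datum $h_*+Ep$, where $h_*\in\mathcal X_\rho$. Suppose that $\tilde g=g$ on $[0,T)$, that $I_\sigma[\tilde g]<\infty$, and that $p=\Pi[\tilde g]$. Then
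$$\sup_{t<T}(1+t)^{\rho/2}\|h(t)\|\lesssim\|h_*\|_*+|p|+I_\sigma[\tilde g].\tag{23}$$
Indeed, $G[g]=G[\tilde g]$ on $[0,T)$. By (22), $p$ cancels the terms of degree $<m$ in the expansion of Lemma 4.1. Any remaining term of that expansion has degree exactly $\rho-n/2$. So (15) and (16) bound $r^{-\rho}\|U[h(t)]\|_{(r)}$ by the right side of (23), and Lemma 3.1(b) applies.

**Existence.** Let $\eta=\|f_0\|_*>0$ be small. For $|p|\le\eta$, let $f^p$ be the solution with datum $f_0+Ep$. Its moments $M_\alpha$ need not converge, so we truncate the source.

Let $\theta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a large constant $C_*$ to be chosen, put
$$s^p(t)=\sup_{\tau\le t}(1+\tau)^{\rho/2}\|f^p(\tau)\|,\qquad g^p=\theta\Big(\frac{s^p(t)}{C_*\eta}\Big)\Gamma(f^p,f^p).$$
Apply Lemma 3.2 on the interval where $s^p<2C_*\eta$. Together with (I2), it gives
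$$I_{\rho-2}[g^p]\lesssim C_*^2\eta^2 .\tag{24}$$

The map $p\mapsto\Pi[g^p]$ is continuous. To see this, note that by (12), $f^p$ depends continuously on $p$ in $L^\infty(0,T;L^2)\cap L^2(0,T;L^2_xN)$ for each finite $T$. Hence $g^p$ depends continuously on $p$ in $L^1((0,T)\times\mathbb R^n;N')$. By (24), the region $\varpi>T$ contributes $O(T^{\sigma-\rho+2})$ to $\Pi[g^p]$, uniformly in $p$, and this tends to $0$ as $T\to\infty$.

If $C_*^2\eta$ is small, (24) shows that the map sends the ball $|p|\le\eta$ into itself. By Brouwer's theorem it has a fixed point $p$. As long as $s^p\le C_*\eta$, the truncation is inactive, and (23) and (24) give
$$s^p(t)\le C_1(\eta+C_*^2\eta^2).$$
Here $C_1\ge1$ is independent of $C_*$, and we may assume $s^p(0)\le C_1\eta$. Take $C_*=4C_1$ and $\eta\le C_*^{-2}$. The bound improves to $s^p\le C_*\eta/2$. By continuity in $t$ it holds for all time, so $f^p$ has rate $\rho$.

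**A uniform bound.** Let $f$ be any solution with rate $\rho$ and datum $f_0+Ep$, where now $\eta=\|f_0\|_*+|p|$ is small. By Theorem 1(i) and (22), the polynomial $p-\Pi[\Gamma(f,f)]$ has finite $[\cdot]_\rho$. Hence
$$p=\Pi[\Gamma(f,f)].\tag{25}$$
So for $\beta\le\rho$, the function $Z_\beta-U[f_0]$ has no Taylor terms of degree $<\beta-n/2$. By (22), (25) and Proposition 4.2,
$$[Z_\beta]_\beta\lesssim\eta+(S_{\beta_-}(f)+\eta)^2 .$$
Starting from $S_0(f)\lesssim\eta$ and iterating (18), we obtain
$$S_\rho(f)\lesssim\eta,\qquad|M_\alpha|\lesssim\eta^2\quad(|\alpha|\le\rho-n/2).\tag{26}$$

**Uniqueness and the Lipschitz bound.** Let $f^1,f^2$ be two such solutions, with data $f_0^j+Ep^j$ and sizes $\eta_j$. Put
$$h=f^1-f^2,\qquad\eta_h=\|f_0^1-f_0^2\|_*+|p^1-p^2|,\qquad S=S_\rho(h)<\infty .$$
Use the first inequality in (11), the Cauchy–Schwarz inequality, and Lemma 3.2 for $f^1$, $f^2$ and $h$. With (26), the source $g$ of $h$ satisfies
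$$I_\sigma[g]\lesssim(\eta_1+\eta_2)(S+\eta_h).$$
By (25), $p^1-p^2=\Pi[g]$. So (23) gives $S\lesssim\eta_h+(\eta_1+\eta_2)S$, and hence $S\lesssim\eta_h$. Therefore
$$|p^1-p^2|\lesssim I_\sigma[g]\lesssim(\eta_1+\eta_2)\big(\|f_0^1-f_0^2\|_*+|p^1-p^2|\big).$$
For small $\eta_0$ the last term can be absorbed. This proves uniqueness. The correction constructed above satisfies $|p|\le\|f_0\|_*$, so the stated Lipschitz bound follows as well. ∎

**Proof of Corollary 4.** (a) The case $\rho=n/2+1$ is Theorem 2. Otherwise, let $\hat\psi$ be $|\xi|^{\rho-n/2}$ times a smooth radial cutoff equal to $1$ near $0$. Put $f_0=\eta\,\psi(x)\tilde\chi_0(v)$ with $\eta$ small. Near $\xi=0$,
$$U[f_0]=\eta|\xi|^{\rho-n/2}(\mathbf e_0+O(|\xi|)).$$
If $\rho<n/2+1$, Theorem 1 gives exact rate $\rho$.

Let $\rho>n/2+1$. The dyadic piece of $\hat\psi$ at $|\xi|\approx2^{-j}$ has $H^{\rho/2}$ norm $O(2^{-j\rho/2})$, so $f_0\in\mathcal X_\rho$. For the datum $f_0+e(f_0)$, (22), (25) and (26) give
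$$Z_\rho=U[f_0]+O(\eta^2|\xi|^{\rho-n/2}).$$
So Theorem 1(iii) applies for small $\eta$. In both cases the datum is uniformly small and compactly supported in $v$, so $F_0\ge0$.

(b) Now $U[f_0]$ is smooth, so $f$ has rate $n/2$ by Theorem 1(i). Let $j\le m$ be the largest integer for which $f$ has rate $n/2+j$, and suppose $j<m$. By Theorem 1(i), the Taylor terms of $Z_{n/2+j}$ of degree $<j$ vanish. If the term of degree $j$ also vanished, Theorem 1(i), with the top-degree moments omitted, would give rate $n/2+j+1$. So that term is nonzero, and Theorem 1(iii) gives exact rate $n/2+j$. ∎
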